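\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}^{1,2}(\R^N)}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Optimal partitions for the Yamabe equation with many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed manifold of dimension $N\ge3$ and positive Yamabe type.
We look for $\ell$ disjoint open sets carrying least energy solutions of the
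Yamabe equation whose total energy is minimal. For $N\ge10$, we prove that such
optimal partitions exist for all large $\ell$ if and only if $g$ is not locally
conformally flat. We also obtain a two-term asymptotic formula for the minimal
energy, whose second term is determined by $\int_M|W_g|^{N/2}$. The dimension
$10$ is sharp: for $3\le N\le9$, there is an open set of metrics on the sphere,
none of them locally conformally flat, which have no optimal partition for any
$\ell\ge2$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

For $N\ge3$ and $p:=\frac{2N}{N-2}$, let $S$ be the best constant in the Sobolev
inequality
\begin{equation}\label{eq:sob}
\int_{\R^N}|\n v|^2dx\ge S\Big(\int_{\R^N}|v|^pdx\Big)^{2/p}
\qquad\text{for all }v\in\cD .
\end{equation}
Equality holds exactly for the multiples of the bubbles
\[
U_{a,\e}(x):=b\,\e^{\frac{N-2}2}\big(\e^2+|x-a|^2\big)^{\frac{2-N}2},
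\qquad a\in\R^N,\ \e>0,
\]
where $b>0$ is fixed by $\|U_{a,\e}\|_p=1$.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $N$, with
scalar curvature $R_g$ and Weyl tensor $W$. We put $c_N:=\frac{N-2}{4(N-1)}$ and
\[
Q(u):=\int_M\big(|\n u|^2+c_NR_gu^2\big)dv_g,\qquad
Y(\Om):=\inf_{u\in H^1_0(\Om)\setminus\{0\}}\frac{Q(u)}{\|u\|_p^2}
\]
for nonempty open sets $\Om\subset M$. We always assume that $Y(M)>0$. Then
$0<Y(\Om)\le S$. When $Y(\Om)$ is achieved, a multiple of a minimizer is a least
energy solution of
\begin{equation}\label{eq:yam}
L_gu:=-\Delta_gu+c_NR_gu=u^{p-1}\quad\text{in }\Om,\qquad 0\le u\in H^1_0(\Om),
\end{equation}
and its energy is $\frac1NY(\Om)^{N/2}$. This paper deals with the conformally
invariant problem
\begin{equation}\label{eq:problem}
\mu_\ell(M,g):=\inf\Big\{\sum_{i=1}^\ell Y(\Om_i)^{N/2}:\
\Om_1,\dots,\Om_\ell\text{ nonempty, open and disjoint}\Big\}.
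\end{equation}
Following Clapp, Pistoia and Tavares \cite{CPT}, an \emph{optimal
$\ell$-partition} is a minimizer of \eqref{eq:problem} for which every $Y(\Om_i)$
is achieved. The case $\ell=1$ is the Yamabe problem. The round sphere has no
optimal $\ell$-partition with $\ell\ge2$.

It is proved in \cite{CPT} that optimal $\ell$-partitions exist for every $\ell$
if $N\ge11$ and $g$ is not locally conformally flat. The same is proved for $N=10$
under an additional pointwise inequality between the scalar and the Weyl
curvatures. This leaves open the remaining metrics in dimension $10$, the
dimensions $3\le N\le9$ and the locally conformally flat metrics. In particular,
it does not tell whether the dimension $10$ belongs to the problem or to the
method.

We first remove the curvature inequality when there are many components. The new
case in the next statement is $N=10$.

\begin{theorem}\label{th:main1}
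Let $N\ge10$ and suppose that $g$ is not locally conformally flat. Then there
exists $\ell_0$ such that $(M,g)$ has an optimal $\ell$-partition for every
$\ell\ge\ell_0$.
\end{theorem}

For $N=10$ one cannot always take $\ell_0=2$, see the discussion of \cite{PV}
below. The reason behind Theorem \ref{th:main1} is that the Weyl tensor allows a
large number of small sets to save an unbounded amount of energy. We can compute
this amount.

\begin{theorem}\label{th:main2}
Let $N\ge10$ and $\gamma:=\frac{4(N-2)}{N(N-6)}\in(0,1)$. There is a constant
$\kappa_N\in(0,\infty)$, depending only on $N$, such that for every $(M,g)$
\[
\mu_\ell(M,g)=\ell\,S^{N/2}
-\kappa_N\Big(\int_M|W|^{N/2}dv_g\Big)^{\gamma}\ell^{1-\gamma}+o(\ell^{1-\gamma})
\qquad\text{as }\ell\to\infty.
\]
\end{theorem}

The constant $\kappa_N$ is given by a Euclidean packing problem, see
\eqref{eq:kappa}. In contrast, $\ell S^{N/2}-\mu_\ell(M,g)$ stays bounded when
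$N\le9$, see Corollary \ref{cor:volume}.

We turn to nonexistence.

\begin{theorem}\label{th:main3}
Suppose that $N\le5$, or that $g$ is locally conformally flat. Then there exists
$\ell_0$ such that $(M,g)$ has no optimal $\ell$-partition with $\ell\ge\ell_0$.
\end{theorem}

\begin{theorem}\label{th:main4}
Let $3\le N\le9$. There is an open set $\mathcal U$ of smooth metrics on $\Sp^N$,
whose closure contains the round metric, with the following property. No
$g\in\mathcal U$ is locally conformally flat, and no $g\in\mathcal U$ has an
optimal $\ell$-partition for any $\ell\ge2$.
\end{theorem}

Together, these results show that neither of the two main hypotheses of \cite{CPT}
can be dropped, however large $\ell$ is.

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] Let $N\ge10$. Then $(M,g)$ has optimal $\ell$-partitions for infinitely
many $\ell$ if and only if $g$ is not locally conformally flat.
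\item[(ii)] The statement ``every closed $N$-manifold with $Y(M)>0$ which is not
locally conformally flat has an optimal $\ell$-partition for some $\ell\ge2$''
holds if and only if $N\ge10$.
\end{itemize}
\end{corollary}

For $6\le N\le9$, we do not know whether some particular metric has optimal
$\ell$-partitions for infinitely many $\ell$.

The case $\ell=2$ is related to the second Yamabe invariant of Ammann and Humbert
\cite{AH}, who proved that this invariant is attained when $N\ge11$ and $g$ is not
locally conformally flat. Premoselli and V\'etois \cite{PV} showed that, for
$3\le N\le10$ and $g$ close to the round metric, it equals
$(Y(M)^{N/2}+S^{N/2})^{2/N}$ and is not attained. An optimal $2$-partition would
produce a generalized metric attaining it, so these metrics have none. This is the
closest predecessor of Theorem \ref{th:main4}. By Theorem \ref{th:main1}, its
analogue for large $\ell$ is false in dimension $10$. For partitions with
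symmetries, we refer to \cite{CP}. Theorem \ref{th:main3} is a version, for sets
of small volume, of the low-dimensional phenomenon of Brezis and Nirenberg
\cite{BN}. Sharp Sobolev inequalities with remainder terms, in the spirit of our
Section \ref{s:prelim}, were obtained by Brezis and Lieb \cite{BL} on Euclidean
domains and by Li and Ricciardi \cite{LR} on manifolds.

The proofs are based on the \emph{gains}
\[
\G(\Om):=S^{N/2}-Y(\Om)^{N/2},\qquad D_\ell:=\ell S^{N/2}-\mu_\ell(M,g).
\]
When $N\ge7$, a bubble of scale $\e$ in a set of volume $\delta^N$ gains
$|W|^2\e^4$ from the curvature, as in Aubin \cite{Aubin}, and loses at least
$(\e/\delta)^{N-2}$ to the Dirichlet condition. Its best gain is thus of order
$\delta^{N\gamma}$, which is a concave function of the volume exactly when
$N\ge10$. The main difficulty is to prove the upper bound for arbitrary open sets,
uniformly in their number. We do so in Section \ref{s:prelim}, by applying the
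stability inequality of Bianchi and Egnell \cite{BE} in the charts of Section
\ref{s:geom}. Theorems \ref{th:main1} and \ref{th:main2} are proved in Section
\ref{s:high}, and Theorems \ref{th:main3} and \ref{th:main4} in Section
\ref{s:low}. In the appendix, we show that $D_\ell>D_{\ell-1}$ implies the
existence of an optimal $\ell$-partition.

\section{Geometric preliminaries}\label{s:geom}

On $\R^N$, we write $r=|x|$ and $m=\min(r,1)$. Given a field $E$ of symmetric
matrices and a function $V$, we put
\[
P(v,v'):=\int_{\R^N}\big(E\n v\cdot\n v'+Vvv'\big)dx,\qquad
\cQ(v):=\|\n v\|_2^2+P(v,v).
\]
By Hardy's inequality,
\begin{equation}\label{eq:hardy}
|P(v,v)|\le C(N)\sup\big(|E|+r^2|V|\big)\,\|\n v\|_2^2 .
\end{equation}
We call the pair $(E,V)$ \emph{$K$-normal} if
\[
|E|\le Km^2,\qquad |Ex|\le Krm^5,\qquad |V|\le Kr^{-2}m^4 .
\]
A chart $x$ of $M$ determines a pair $(E,V)$ as follows. We write
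$g=\psi^{\frac4{N-2}}G$ with $\det G=1$, and we set $E=G^{-1}-I$ and $V=c_NR_G$.
By conformal invariance, if $u$ is supported in the chart and $v=\psi u$, then
\begin{equation}\label{eq:conf}
Q(u)=\cQ(v),\qquad |u|^pdv_g=|v|^pdx .
\end{equation}

\begin{lemma}\label{lem:chart}
There are $\rho_0\in(0,1)$ and $K>0$ such that every $\xi\in M$ is the origin of a
chart $x=\exp_\xi^{-1}+O(r^3)$ onto $\{r<\rho_0\}$ with the following properties.
The pair $(E,V)$, restricted to any smaller concentric ball and extended by zero,
is $K$-normal. Moreover $\psi=1+O(r^2)$ and $V=q_\xi+O(r^3)$, where $q_\xi$ is a
quadratic form with $\Delta q_\xi=-\frac{c_N}6|W(\xi)|^2$. All bounds are uniform
in $\xi$.
\end{lemma}

\begin{proof}
We use the conformal normal coordinates of Lee and Parker \cite[Theorem 5.1]{LP}.
There is a metric $\tilde g=e^{2f}g$, with $f$ and $df$ vanishing at $\xi$, whose
normal coordinates $x$ at $\xi$ satisfy
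\[
\det\tilde g=1+O(r^5),\qquad R_{\tilde g}=O(r^2),\qquad
\Delta R_{\tilde g}(0)=-\tfrac16|W(\xi)|^2 .
\]
The function $f$ is built in finitely many algebraic steps from a finite jet of
$g$ at $\xi$. Hence the construction depends smoothly on $g$ and $\xi$, and $f=0$
if $g$ is flat. Since $\tilde g-g=O(r^2)$, the normal coordinates of the two
metrics agree up to $O(r^3)$. By the Gauss lemma, $\tilde gx=x$. The assertions
follow because $G=(1+O(r^5))\tilde g$.
\end{proof}

Near the round metric $g_0$ of $\Sp^N$, we need a global chart.

\begin{lemma}\label{lem:chart-sphere}
There are $k_0\in\mathbb N$ and $C>0$ such that the following holds when
$t:=\|g-g_0\|_{C^{k_0}}$ is small. For every $\xi\in\Sp^N$, there is a
diffeomorphism $x:\Sp^N\setminus\{-\xi\}\to\R^N$ whose pair $(E,V)$ is
$Ct$-normal. It is $O(t)$-close in $C^1$ to the stereographic projection, and near
$\xi$ it equals a positive multiple of $\exp_\xi^{-1}$ up to $O(r^3)$. The
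identities \eqref{eq:conf} hold for all $u\in H^1(\Sp^N)$.
\end{lemma}

\begin{proof}
Let $y$ be the stereographic chart with $y(\xi)=0$, and let
$\hat g=\frac14(1+|y|^2)^2g$. Then $|\partial^j(\hat g-I)|\le Ct(1+|y|)^{-j}$ for
$j\le k_0$. Let $\hat x$ be the chart of Lemma \ref{lem:chart} for $\hat g$ at
$0$. By smooth dependence, $\|\hat x-y\|_{C^8(|y|<1)}\le Ct$ if $k_0$ is large. We
take $x=y+\chi(\hat x-y)$, where $\chi$ is a cut-off function supported in
$\{|y|<1\}$ and equal to $1$ on $\{|y|<\frac12\}$. Then
$|\partial^j(G-I)|\le Ct(1+r)^{-j}$ for $j\le7$, which gives the required bounds
for $r\ge1$. For $r\le1$, they follow from Taylor's formula, since $E$, $Ex$ and
$V$ vanish at $0$ to orders $2$, $6$ and $2$. Finally, \eqref{eq:conf} extends by
density, because a point has zero capacity.
\end{proof}

Let $u\ge0$ with $\|u\|_p=1$. A \emph{center} of $u$ is a minimum point of
$\xi\mapsto\int_M\dist(\xi,\cdot)u^pdv_g$. If $u_j^pdv_g$ converges to a Dirac
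mass, then the centers of $u_j$ converge to its support.

\begin{lemma}\label{lem:center}
Let $\xi$ be a center of $u$ and let $x$ be one of the above charts at $\xi$. Then
for $0<\rho\le\rho_0$,
\[
\Big|\int_{\{r<\rho\}}\frac x{|x|}\,u^pdv_g\Big|\le
C\int_{\{r<\rho\}}r^2u^pdv_g+\int_{M\setminus\{r<\rho\}}u^pdv_g .
\]
\end{lemma}

\begin{proof}
The cut locus of $\xi$ is a null set, so we may differentiate under the integral
sign at $\xi$. This gives $\int_M\frac{\exp_\xi^{-1}}{|\exp_\xi^{-1}|}u^pdv_g=0$.
In the chart, this unit vector equals $x/|x|+O(r^2)$.
\end{proof}

\section{Some preliminary estimates}\label{s:prelim}

We fix the exponents
\[
s:=\begin{cases}4&\text{if }N\ge7,\\ N-2-\frac1{10}&\text{if }N\le6,\end{cases}
\qquad \alpha:=\frac{N-2}{N-2-s},\qquad \gamma:=\frac{\alpha s}N .
\]
For $N\ge7$ we have $\gamma=\frac{4(N-2)}{N(N-6)}$. One checks that
\begin{equation}\label{eq:exponents}
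\gamma>1\ \text{ and }\ \alpha\ge\tfrac73\ \text{ if }N\le9,\qquad\quad
N\gamma\le N-2\ \text{ if }N\ge10 .
\end{equation}
For $X,Z>0$, we have
\begin{equation}\label{eq:sup}
\max_{\e>0}\big(X\e^s-Z\e^{N-2}\big)=A_0X^\alpha Z^{1-\alpha}
\end{equation}
with $A_0=A_0(N)>0$. We note that $(\alpha-1)(N-2)=N\gamma$, and that
\begin{equation}\label{eq:gain}
S^{\frac N2-1}\big(S-Y(\Om)\big)\le\G(\Om)\le
\tfrac N2S^{\frac N2-1}\big(S-Y(\Om)\big).
\end{equation}

For $U=U_{a,\e}$, we put $\vr:=(\e^2+|x-a|^2)^{1/2}$ and
\[
\theta_k(\e):=\int_{\R^N}U^2\vr^{-2}\min(\vr,1)^kdx .
\]
For $\e\le\frac12$, this is comparable with
$\e^{N-2}\big(1+\int_\e^1\tau^{k+1-N}d\tau\big)$. Hence $\theta_0\le C$ and
$c\e^5\le\theta_5\le\theta_4\le C\e^s$. Moreover,
\begin{equation}\label{eq:theta}
\theta_4\le C\e^{N-2}\ \text{ if }N\le5,\qquad
\theta_5=o(\e^4)\ \text{ if }N\ge7 .
\end{equation}

\begin{lemma}\label{lem:P}
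Let $(E,V)$ be $K$-normal, $|a|\le\e\le\frac12$, $U=U_{a,\e}$ and $w\in\cD$. Then
\begin{gather*}
\int|V|U^2\le CK\theta_4,\qquad
\Big|P(U,U)-\int VU^2\Big|\le CK(\theta_5+|a|^2),\\
|P(U,w)|\le CK(\theta_5+|a|^2)^{1/2}\|\n w\|_2 .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\n U=-(N-2)U\vr^{-2}(x-a)$ and $r\le2\vr$. Since $m^2\le\min(r,r^2)$,
\[
|E(x-a)|\le CK\vr\,(m^5+|a|),\qquad
|E(x-a)\cdot(x-a)|\le CK\vr^2(m^5+|a|^2).
\]
These inequalities bound $\|E\n U\|_2$ and $\int E\n U\cdot\n U$ as required. Next,
$r^{-2}m^k\le C\vr^{-2}\min(\vr,1)^k$ for $k=4,5$. This gives the first estimate,
and also $\|rVU\|_2^2\le CK^2\theta_5$. We conclude with
$|\int VUw|\le\|rVU\|_2\|w/r\|_2$ and Hardy's inequality.
\end{proof}

If $N\ge7$, then $|x|^2U_{0,1}^2$ is integrable. Let $V$ be the potential of Lemma
\ref{lem:chart}, restricted to $\{r<\rho\}$. If $\e/\rho\to0$ and $a=o(\e)$, then
rescaling and dominated convergence give, uniformly in $\xi$,
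\begin{equation}\label{eq:weyl}
\int VU_{a,\e}^2=-A|W(\xi)|^2\e^4+o(\e^4),\qquad
A:=\frac{c_N}{12N}\int_{\R^N}|x|^2U_{0,1}^2dx .
\end{equation}

We denote the Sobolev deficit by $\df(v):=\|\n v\|_2^2-S\|v\|_p^2$. The inequality
of Bianchi and Egnell \cite{BE} states that
$\df(v)\ge c_*\inf_{\beta,a,\e}\|\n(v-\beta U_{a,\e})\|_2^2$ with $c_*=c_*(N)>0$.
Consider a sequence $v=v_j\ge0$ such that
\begin{equation}\label{eq:concentrate}
\|v\|_p\to1,\qquad\|\n v\|_2^2\to S,\qquad v^pdx\rightharpoonup\delta_0 .
\end{equation}
Here and below, we omit the index of a sequence. The infimum is then attained, and
we may write
\begin{equation}\label{eq:decomp}
v=\beta U+w,\qquad U=U_{a,\e},\qquad \int U^{p-1}w=0,\qquad
\df(v)\ge c_*\|\n w\|_2^2,
\end{equation}
where $\beta\to1$, $a\to0$ and $\e\to0$.

\begin{lemma}\label{lem:BE}
Let $\sigma\in(0,1)$. Let $(E,V)$ be a sequence of $K$-normal pairs, with $K$
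bounded and with $\sup(|E|+r^2|V|)$ small in terms of $\sigma$ and $N$. Let $v$
satisfy \eqref{eq:concentrate} and
\begin{equation}\label{eq:centered}
\Big|\int\frac x{|x|}v^p\Big|\le C\int m^2v^p+\zeta,\qquad\text{where }\zeta\to0 .
\end{equation}
Then $a=o(\e)$ and
\[
\cQ(v)-S\|v\|_p^2\ge(1-\sigma)\df(v)+\beta^2\int VU^2-C_\sigma K\theta_5-o(\zeta^2).
\]
\end{lemma}

\begin{proof}
The vector field $z\mapsto\int\frac x{|x|}U_{z,1}^p$ is the gradient of a convex
radial function whose Hessian at $0$ is positive definite. Its length is therefore
at least $c\min(|z|,1)$. We also have $\|v^p-\beta^pU^p\|_1\le C\|w\|_p$ and
$\int m^2U^p\le C(\e^2+|a|^2)$. Hence \eqref{eq:centered} gives
\[
\min(|a|/\e,1)\le C\big(\|\n w\|_2+\e^2+|a|^2+\zeta\big).
\]
It follows that $a=o(\e)$, and then that
$|a|^2\le C\e^2(\|\n w\|_2^2+\zeta^2)+C\theta_5$. Now
\[
\cQ(v)-S\|v\|_p^2=\df(v)+\beta^2P(U,U)+2\beta P(U,w)+P(w,w).
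\]
We apply Lemma \ref{lem:P}, \eqref{eq:hardy} and Young's inequality, and we absorb
the small multiples of $\|\n w\|_2^2$ into $\sigma\df(v)$.
\end{proof}

We apply this to sets of small volume. No regularity of these sets is assumed, and
their diameter need not be small.

\begin{lemma}\label{lem:small}
Let $\sigma\in(0,1)$. Consider a sequence of open sets $\Om\subset M$ with
$|\Om|\to0$, and functions $0\le u\in H^1_0(\Om)$ with $\|u\|_p=1$ and $Q(u)\le S$.
Let $x$ be the chart of Lemma \ref{lem:chart} at a center $\xi$ of $u$, and let
$\omega$ be the image of $\Om$ in it. Along a subsequence, there are functions $v$
vanishing outside $\omega$ and satisfying \eqref{eq:concentrate} and
\eqref{eq:decomp}, such that $a=o(\e)$ and
\begin{gather}
S-Q(u)+(1-\sigma)\df(v)\le-\beta^2\int VU^2+C_\sigma K\theta_5,\label{eq:small1}\\
\df(v)\ge c\,\e^{N-2}|\Om|^{-\frac{N-2}N}.\label{eq:small2}
\end{gather}
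Here $V$ is restricted to a ball of fixed radius. If $g$ is locally conformally
flat, then no such sequence exists.
\end{lemma}

\begin{proof}
The sequence $u$ is bounded in $H^1(M)$, and it tends to $0$ in $L^2$ by
H\"older's inequality. By the concentration-compactness lemma \cite{Lions}, along a
subsequence $u^pdv_g\rightharpoonup\sum\nu_i\delta_{\xi_i}$ with $\sum\nu_i=1$, and
the limit of $|\n u|^2dv_g$ is at least $S\sum\nu_i^{2/p}\delta_{\xi_i}$. Since
$Q(u)\le S$, there is a single atom $\xi_\infty$, and
$|\n u|^2dv_g\rightharpoonup S\delta_{\xi_\infty}$. In particular
$\xi\to\xi_\infty$.

Fix $\rho$ so small that $(E,V)$, restricted to $\{r<2\rho\}$, meets the smallness
condition of Lemma \ref{lem:BE} for $\sigma/2$. Take smooth functions
$\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ on $\{r<\rho\}$ and
$\chi_1$ is supported in $\{r<2\rho\}$. We put
\[
v:=\psi\chi_1u,\qquad\tau:=\|u\|_{L^p(M\setminus\{r<\rho\})}\to0 .
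\]
Then \eqref{eq:concentrate} holds. By Lemma \ref{lem:center}, so does
\eqref{eq:centered}, with $\zeta=2\tau^p$.

We have $w=-\beta U$ outside $\omega$. Among sets of given measure, $\int U^p$ is
largest on a ball centered at $a$. Therefore
$\|w\|_p^p\ge c\min(1,\e^N/|\omega|)$. Since $\|w\|_p\to0$ and
$|\omega|\le C|\Om|$, we obtain \eqref{eq:small2}. In particular
$\e^{N-2}\le C\df(v)$. As $\chi_1+\chi_2\ge1$, it follows that
\begin{equation}\label{eq:tau}
\tau\le\|\chi_2u\|_p+\|w\|_p+C\e^{\frac{N-2}2}\le\|\chi_2u\|_p+C\df(v)^{1/2}.
\end{equation}
On the other hand,
\begin{align*}
Q(u)&=Q(\chi_1u)+Q(\chi_2u)-\int_M\big(|\n\chi_1|^2+|\n\chi_2|^2\big)u^2dv_g\\
&\ge\cQ(v)+Y(M)\|\chi_2u\|_p^2-C|\Om|^{2/N}\tau^2,
\end{align*}
and $\|v\|_p^2\ge\|v\|_p^p\ge1-\tau^p$. Hence
\[
Q(u)-S\ge\cQ(v)-S\|v\|_p^2+Y(M)\|\chi_2u\|_p^2-o(\tau^2).
\]
Lemma \ref{lem:BE} and \eqref{eq:tau} now give \eqref{eq:small1}.

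If $g$ is locally conformally flat, we repeat the argument in a fixed conformal
chart at $\xi_\infty$. There $E=0$ and $V=0$, so that
$\cQ(v)-S\|v\|_p^2=\df(v)$ and Lemma \ref{lem:BE} is not needed. We get
$S-Q(u)+(1-\sigma)\df(v)\le0$, which contradicts \eqref{eq:small2}.
\end{proof}

\begin{corollary}\label{cor:volume}
There is $C=C(M,g)$ such that $\G(\Om)\le C|\Om|^\gamma$ for all nonempty open sets
$\Om$. In particular, $(D_\ell)$ is bounded if $N\le9$.
\end{corollary}

\begin{proof}
Suppose that $\G(\Om)/|\Om|^\gamma\to\infty$ along a sequence. Then $|\Om|\to0$.
Choose $0\le u\in H^1_0(\Om)$ with $\|u\|_p=1$ and $S-Q(u)\ge\frac12(S-Y(\Om))$. By
Lemmas \ref{lem:small} and \ref{lem:P} and by \eqref{eq:sup},
\[
S-Q(u)\le C\e^s-c\,\e^{N-2}|\Om|^{-\frac{N-2}N}\le C|\Om|^\gamma,
\]
which is a contradiction. The last assertion holds because $\gamma>1$ for $N\le9$.
\end{proof}

\section{Optimal partitions in dimension $N\ge10$}\label{s:high}

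Throughout this section $N\ge10$, so that $\gamma<1$ and $2\alpha=N\gamma/2$. For
$u\in H^1(M)\setminus\{0\}$, we put
\[
Y(u):=Q(u)/\|u\|_p^2,\qquad \G(u):=\big(S^{N/2}-Y(u)^{N/2}\big)_+,
\]
and we let $\G(0):=0$. By Proposition \ref{prop:app} below,
\begin{equation}\label{eq:relaxed}
D_\ell=\max\Big\{\sum_{i=1}^\ell\G(u_i):\ 0\le u_i\in H^1(M),\
u_iu_j=0\text{ a.e. for }i\ne j\Big\}.
\end{equation}

We first describe the Euclidean model. A \emph{cell} is a pair $(a,\vp)$, where
$a\in\R^N$ is called the pole and $\vp\in\cD\setminus\{0\}$ is nonnegative. Its
\emph{territory}, defined up to null sets, and its \emph{value} are
\[
T:=\big\{x:\ \vp(x)<|x-a|^{2-N}\big\},\qquad e:=\|\n\vp\|_2^{2(1-\alpha)} .
\]
One may think of $\vp$ as the regular part of the Green function of $T$. The pole
lies in the closure of $T$, because $|x-a|^{2-N}$ is not in $L^p$ near $a$. Since
$\|\vp\|_p^p\ge\int_{\R^N\setminus T}|x-a|^{-2N}\ge c/|T|$, we have
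\begin{equation}\label{eq:value}
e\le C|T|^\gamma .
\end{equation}
The dilation $(ha,h^{2-N}\vp(\cdot/h))$ has territory $hT$ and value $h^{N\gamma}e$.
We put $\Lambda:=\frac N2S^{\frac N2-1}A_0A^\alpha b^{2(1-\alpha)}$ and define
\begin{equation}\label{eq:kappa}
\kappa_N:=\Lambda\,\sup\ k^{\gamma-1}\sum_{i=1}^ke_i .
\end{equation}
The supremum is taken over all $k\ge1$ and all families of $k$ cells with disjoint
territories contained in $[0,1]^N$. It is finite by \eqref{eq:value} and H\"older's
inequality. It is positive, because $\vp=\min(|x-a|^{2-N},\delta^{2-N})$ has
territory $B(a,\delta)$.

\begin{lemma}\label{lem:lower}
Let $\delta\to0$ and let $\xi\in M$ satisfy $|W(\xi)|\ge c>0$. Let $(0,\vp)$ be cells
with $T\subset B(0,C\delta)$ and $\|\n\vp\|_2^2\le C\delta^{2-N}$. Then there are
functions $0\le u\in H^1(M)$, vanishing a.e.\ outside the image of $T$ under the
chart at $\xi$, such that
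\[
\G(u)\ge(\Lambda+o(1))\,|W(\xi)|^{2\alpha}e .
\]
In particular, $\G(B(\xi,\delta))\ge c'\delta^{N\gamma}$ for small $\delta$.
\end{lemma}

\begin{proof}
Put $H=\|\n\vp\|_2^2$, which is comparable with $\delta^{2-N}$ by \eqref{eq:value}.
Let $\e$ maximize $A|W(\xi)|^2\e^4-b^2H\e^{N-2}$. Then $\e^{N-6}$ is comparable with
$\delta^{N-2}$. Thus $\e=o(\delta)$, and the maximum is comparable with $\e^4$. We
define
\[
U=U_{0,\e},\qquad z=b\,\e^{\frac{N-2}2}\vp,\qquad w=-\min(U,z),\qquad v=U+w .
\]
Then $v\ge0$, and $v=0$ outside $T$. Since $U$ is superharmonic,
\[
\int\n\min(U,z)\cdot\n(z-U)_+=\int\n U\cdot\n(z-U)_+\ge0 .
\]
Therefore $\|\n w\|_2^2\le\|\n z\|_2^2=b^2H\e^{N-2}=O(\e^4)$. From
$-\Delta U=SU^{p-1}$ and $\|v\|_p\ge\int U^{p-1}v$, we get
$\df(v)\le\|\n w\|_2^2$.

We may restrict $(E,V)$ to $B(0,C\delta)$. By Lemma \ref{lem:P}, \eqref{eq:theta},
\eqref{eq:weyl} and \eqref{eq:hardy}, we have $P(v,v)=-A|W(\xi)|^2\e^4+o(\e^4)$.
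Since $\|v\|_p\to1$, the function $u=v/\psi$ satisfies
\[
S-Y(u)\ge A|W(\xi)|^2\e^4-b^2H\e^{N-2}+o(\e^4).
\]
We conclude with \eqref{eq:sup}. For the last assertion, we take the cell with
territory $B(0,\delta/2)$ described above.
\end{proof}

\subsection{Proof of Theorem \ref{th:main1}}

We fix a ball $B\subset M$ on whose closure $W$ does not vanish. It contains
$c\delta^{-N}$ disjoint balls of radius $\delta$. By Lemma \ref{lem:lower}, their
total gain is at least $c\delta^{N(\gamma-1)}$, which tends to infinity as
$\delta\to0$. Hence $(D_\ell)$ is unbounded, and there are arbitrarily large $\ell$
with $D_\ell>D_{\ell-1}$. We also fix $n$ disjoint balls in $B$ whose total gain
exceeds $2S^{N/2}$.

By Proposition \ref{prop:app}, it is enough to show that, for large $\ell$,
\[
D_\ell>D_{\ell-1}\quad\Longrightarrow\quad D_{\ell+1}>D_\ell .
\]
Assume that $D_\ell>D_{\ell-1}$, and let $\Om_i=\{u_i>0\}$, $1\le i\le\ell$, be the
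optimal partition given by that proposition.

We claim that $B\not\subset\bigcup_i\Om_i$ if $\ell$ is large. Otherwise, by
connectedness, we may assume that $B\subset\Om_1$. The $n$ smallest sets among
$\Om_2,\dots,\Om_\ell$ have volume at most $|M|/(\ell-n)$. By Corollary
\ref{cor:volume}, their total gain is less than $S^{N/2}$ for large $\ell$. We
delete these sets and $\Om_1$, and we add the $n$ fixed balls. We obtain $\ell-1$
disjoint sets whose total gain is larger than $D_\ell$. This is impossible, and the
claim follows.

Hence all the continuous functions $u_i$ vanish at some point $\xi\in B$. Let
$\chi_\delta$ vanish on $B(\xi,\delta)$ and equal $1$ outside $B(\xi,2\delta)$, with
$0\le\chi_\delta\le1$ and $|\n\chi_\delta|\le C/\delta$. Testing \eqref{eq:yam} with
$\chi_\delta^2u_i$, we get
\begin{equation}\label{eq:cut}
Q(\chi_\delta u_i)=\int_M\chi_\delta^2u_i^p\,dv_g+\int_M|\n\chi_\delta|^2u_i^2\,dv_g .
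\end{equation}
Since $u_i(\xi)=0$, it follows that $\G(\chi_\delta u_i)=\G(u_i)+o(\delta^{N-2})$. By
\eqref{eq:relaxed} and Lemma \ref{lem:lower},
\[
D_{\ell+1}\ge D_\ell-o(\delta^{N-2})+c\,\delta^{N\gamma}.
\]
As $N\gamma\le N-2$, we get $D_{\ell+1}>D_\ell$ by taking $\delta$ small. \qed

\subsection{Proof of Theorem \ref{th:main2}}

We need a converse of Lemma \ref{lem:lower}.

\begin{lemma}\label{lem:upper}
Fix $\eta\in(0,1)$ and $\sigma\in(0,\frac12)$. Let $\delta\to0$, and let $\Om$ be
open sets with
\begin{equation}\label{eq:regular}
|\Om|\le\delta^N/\eta,\qquad\G(\Om)\ge\eta\,\delta^{N\gamma},
\end{equation}
for which $Y(\Om)$ is achieved. Then, in the chart at some point $\xi$, there is a
cell $(a,\vp)$ with $a=o(\delta)$ and $T\subset\omega\cup B(a,o(\delta))$ such that
\[
\G(\Om)\le(1+C(N)\sigma)\,\Lambda|W(\xi)|^{2\alpha}e+o(\delta^{N\gamma}).
\]
Moreover, $\delta^{N-2}\|\n\vp\|_2^2$ is bounded above and below by positive
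constants depending on $\eta$ and $g$. The estimates are uniform in $\Om$.
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence of an arbitrary sequence. We apply Lemma
\ref{lem:small} to a normalized minimizer $u$. With \eqref{eq:weyl} and
\eqref{eq:theta}, we get
\begin{equation}\label{eq:up}
S-Y(\Om)+(1-\sigma)\df(v)\le\big(A|W(\xi)|^2+o(1)\big)\e^4 .
\end{equation}
By \eqref{eq:small2}, we have $\e^{N-6}\le C\delta^{N-2}$, so that $\e=o(\delta)$.

We now remove the part of $w$ which lives at the scale of the bubble. Let $w_0$ be
a weak limit of $\tilde w:=\e^{\frac{N-2}2}w(a+\e\,\cdot)/\|\n w\|_2$. The form
$w\mapsto\int U_{0,1}^{p-2}w^2$ is weakly continuous on $\cD$. Hence a second order
Taylor expansion of $\|\beta U+w\|_p^2$ gives
\[
\frac{\df(v)}{\|\n w\|_2^2}=\|\n(\tilde w-w_0)\|_2^2
+\Big[\|\n w_0\|_2^2-S(p-1)\int U_{0,1}^{p-2}w_0^2\Big]+o(1).
\]
Since $\int U_{0,1}^{p-1}w_0=0$, the bracket equals
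$\lim_{\tau\to0}\tau^{-2}\df(U_{0,1}+\tau w_0)$, which is nonnegative. Cutting off
$w_0$ at the radius $(\delta/\e)^{1/2}\to\infty$ changes it by $o(1)$ in $\cD$.
After scaling back, we obtain a function $w'$ such that
\[
w'=w\ \text{ outside }B(a,\sqrt{\e\delta}),\qquad
\|\n w'\|_2^2\le(1+o(1))\df(v).
\]
Outside $\omega\cup B(a,\sqrt{\e\delta})$, we have
$|w'|=\beta U\ge(1-o(1))b\,\e^{\frac{N-2}2}|x-a|^{2-N}$. Therefore a multiple $\vp$
of $|w'|$ defines a cell with $T\subset\omega\cup B(a,\sqrt{\e\delta})$ and
\[
b^2\e^{N-2}\|\n\vp\|_2^2\le(1+o(1))\df(v).
\]
We insert this in \eqref{eq:up} and use \eqref{eq:sup} and \eqref{eq:gain} to get
\[
\G(\Om)\le(1+C(N)\sigma)\Lambda\big(|W(\xi)|^{2\alpha}+o(1)\big)e .
\]
By \eqref{eq:regular} and \eqref{eq:value}, $e$ is comparable with
$\delta^{N\gamma}$. The lemma follows.
\end{proof}

Cells can be moved from one chart to another. If $F$ is a $(1+\sigma)$-bi-Lipschitz
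map of $\R^N$ onto itself, then $(F(a),(1+\sigma)^{N-2}\vp\circ F^{-1})$ is a cell.
Its territory is contained in $F(T)$, and its value is at least $(1-C(N)\sigma)e$.
When $T\subset B(a,C\delta)$ and $\delta\to0$, the same applies to a local change of
coordinates whose differential at $a$ is $(1+\sigma)$-bi-Lipschitz. Indeed, we may
glue such a map to its affine part at distance $\sqrt\delta$ from $a$.

By a \emph{$\sigma$-cube} of side $h$, we mean the image of $[0,h]^N$ in $M$ under a
smooth $(1+\sigma)$-bi-Lipschitz chart. By Vitali's theorem, finitely many disjoint
$\sigma$-cubes, as small as we wish, cover $M$ up to a set of arbitrarily small
volume. We put $I:=\int_M|W|^{N/2}dv_g$.

\begin{proof}[Proof of Theorem \ref{th:main2} (completed)]
We have to show that $\ell^{\gamma-1}D_\ell\to\kappa_NI^\gamma$.

\smallskip\noindent\textbf{Lower bound.} We may assume that $I>0$. Take finitely many
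disjoint $\sigma$-cubes $C_j$, of sides $h_j$, such that $W_j:=\min_{C_j}|W|>0$. Put
$I_j:=W_j^{N/2}h_j^N$ and $I':=\sum I_j$. We can arrange that
$I'\ge(1-C\sigma)I$. Fix $k$ cells which realize the supremum in \eqref{eq:kappa} up
to a factor $1-\sigma$.

We divide $C_j$ into $n_j^N$ equal subcubes, where
$n_j:=\lfloor(\ell I_j/(kI'))^{1/N}\rfloor$, and we place a dilated copy of the $k$
cells in each subcube. This gives at most $\ell$ cells. We move each of them to the
chart at its pole and apply Lemma \ref{lem:lower}. The resulting functions are
admissible in \eqref{eq:relaxed}. Therefore
\begin{align*}
D_\ell&\ge(1-C\sigma-o(1))\,\kappa_N\sum_jW_j^{2\alpha}n_j^N
\Big(\frac{h_j}{n_j}\Big)^{N\gamma}k^{1-\gamma}\\
&=(1-C\sigma-o(1))\,\kappa_N\,(I')^\gamma\ell^{1-\gamma}.
\end{align*}
We let $\ell\to\infty$ and then $\sigma\to0$.

\smallskip\noindent\textbf{Upper bound.} Put $\delta=\ell^{-1/N}$, and let $\Om_i$ be
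the sets, at most $\ell$ in number, given by Proposition \ref{prop:app}. Fix $\eta$
and $\sigma$. At most $\eta|M|\ell$ of these sets have volume larger than
$\delta^N/\eta$. By Corollary \ref{cor:volume} and H\"older's inequality, the sets
which violate \eqref{eq:regular} have total gain at most
$C\eta^{1-\gamma}\ell^{1-\gamma}$, with $C$ independent of $\eta$. We discard them.
To each remaining set, we associate the cell $(a_i,\vp_i)$ of Lemma \ref{lem:upper},
and we denote its pole in $M$ by $p_i$. Its territory lies in
$\Om_i\cup B(p_i,\delta')$, where $\delta'=o(\delta)$. We make these territories
small and disjoint in three steps.

First, we replace $\vp_i$ by
$\max\big(\vp_i,\min(|x-a_i|^{2-N},(Z\delta)^{2-N})\big)$. This intersects $T_i$
with $B(a_i,Z\delta)$, and it increases $\|\n\vp_i\|_2^2$ by at most
$C(Z\delta)^{2-N}$. For $Z=Z(\eta,\sigma)$ large, the value decreases at most by the
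factor $1-\sigma$.

Second, the poles are separated. Indeed $\|\vp_i\|_p^p\le C_\eta\delta^{-N}$, while
$\vp_i^p\ge(\lambda\delta)^{-2N}$ on $B(a_i,\lambda\delta)\setminus T_i$. Hence
$|B(a_i,\lambda\delta)\setminus T_i|\le C_\eta\lambda^{2N}\delta^N$. For a small
fixed $\lambda$ and large $\ell$, the set $\Om_i$ thus fills three quarters of
$B(p_i,\lambda\delta)$. Since the sets $\Om_i$ are disjoint, we get
$\dist(p_i,p_j)\ge c_\eta\delta$ for $i\ne j$.

Third, each ball $B(p_i,3Z\delta)$ contains a bounded number of other poles $p_j$.
For each of them, we add to $\vp_i$ a cut-off function of height $C\delta^{2-N}$ on
$B(p_j,\delta')$, supported in $B(p_j,2\delta')$. This removes $B(p_j,\delta')$ from
the territory. The Dirichlet energy of the added function is
$O(\delta^{4-2N}(\delta')^{N-2})=o(\delta^{2-N})$, so the value changes by a factor
$1+o(1)$. The territories are now pairwise disjoint.

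Take finitely many disjoint $\sigma$-cubes $C_j$, of sides $h_j\le\nu$, which cover
$M$ up to a set of volume $\nu$. Let $k_j$ be the number of indices $i$ with
$B(p_i,2Z\delta)\subset C_j$. By separation, at most $C_\eta(\nu+o(1))\ell$ indices
are not counted, and their total gain is at most $C_\eta(\nu+o(1))\ell^{1-\gamma}$.
We move the other cells to the charts of their cubes. With $W_j:=\max_{C_j}|W|$, we
deduce from \eqref{eq:kappa} and H\"older's inequality that their total gain is, up
to $o(\ell^{1-\gamma})$, at most
\[
(1+C\sigma)\kappa_N\sum_jW_j^{2\alpha}h_j^{N\gamma}k_j^{1-\gamma}
\le(1+C\sigma)\kappa_N\Big(\sum_jW_j^{N/2}h_j^N\Big)^\gamma\ell^{1-\gamma}.
\]
We let $\ell\to\infty$, $\nu\to0$, $\sigma\to0$ and $\eta\to0$, in this order. This
gives $\limsup\ell^{\gamma-1}D_\ell\le\kappa_NI^\gamma$.
\end{proof}

\section{Nonexistence of optimal partitions}\label{s:low}

\subsection{Proof of Theorem \ref{th:main3}}

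Suppose that optimal $\ell$-partitions exist for a sequence $\ell\to\infty$. Each of
them contains a set $\Om$ with $|\Om|\le|M|/\ell$ for which $Y(\Om)$ is achieved. A
normalized minimizer $u\ge0$ satisfies $Q(u)\le S$. If $g$ is locally conformally
flat, this contradicts Lemma \ref{lem:small}. If $N\le5$, then Lemmas
\ref{lem:small} and \ref{lem:P}, together with \eqref{eq:theta}, give
\[
c\,\e^{N-2}|\Om|^{-\frac{N-2}N}\le C\e^{N-2},
\]
which is impossible as $|\Om|\to0$. \qed

\subsection{Proof of Theorem \ref{th:main4}}

Here $3\le N\le9$, $M=\Sp^N$ and $t=t(g):=\|g-g_0\|_{C^{k_0}}$. All constants are
independent of $g$ and $\ell$. For $u\ge0$, we write $\Phi(u):=\int_Mu^{p-1}dv_g$.

\begin{lemma}\label{lem:round}
There are $t_0,C>0$ such that the following holds for $t\le t_0$.
\begin{itemize}
\item[(i)] If $|\Om|\le\frac12|M|$, then $\G(\Om)\le Ct^{7/3}|\Om|$.
\item[(ii)] If $u\ge0$, $\|u\|_p=1$ and $\Phi(u)\le t_0$, then
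$S-Q(u)\le Ct\,\Phi(u)^{8/7}$.
\end{itemize}
\end{lemma}

\begin{proof}
If one of the statements fails, there is a sequence with $t\to0$ along which the
ratio of its two sides tends to infinity. In case (ii), we may also assume that
$\Phi(u)\to0$. In case (i), we choose $0\le u\in H^1_0(\Om)$ with $\|u\|_p=1$ and
$S-Q(u)\ge\frac12(S-Y(\Om))$.

In both cases, $u$ is a minimizing sequence for the Yamabe quotient of $g_0$. By
\cite{Lions}, a subsequence either converges strongly to a positive minimizer or
concentrates at one point. The first alternative is excluded, in case (i) because
$u$ vanishes on half of the volume, and in case (ii) because $\Phi(u)\to0$.

Let $x$ be the chart of Lemma \ref{lem:chart-sphere} at a center of $u$, and let
$v=\psi u$. By \eqref{eq:conf} and \eqref{eq:hardy}, the conditions
\eqref{eq:concentrate} hold. By Lemma \ref{lem:center}, \eqref{eq:centered} holds
with $\zeta=0$. Lemmas \ref{lem:BE} and \ref{lem:P}, with $K=Ct$, give $a=o(\e)$ and
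\begin{equation}\label{eq:round}
S-Q(u)+\tfrac12\df(v)\le Ct\,\e^s .
\end{equation}

(i) Choose $\delta$ such that $\{r<\delta\}$ has $g$-volume $\frac32|\Om|$. Then
$\delta$ is bounded and comparable with $|\Om|^{1/N}$. Put
$\bar\delta=\max(\delta,\e)$. The function $v$ vanishes on a subset of
$\{r<\bar\delta\}$ of measure at least $c\bar\delta^N$, and there
$|w|^p=\beta^pU^p\ge c\e^N\bar\delta^{-2N}$. Thus
$\|w\|_p^p\ge c(\e/\bar\delta)^N$. Since $\|w\|_p\to0$, we have $\bar\delta=\delta$,
and so $\df(v)\ge c\e^{N-2}|\Om|^{-\frac{N-2}N}$. By \eqref{eq:round},
\eqref{eq:sup} and \eqref{eq:exponents},
\[
\G(\Om)\le Ct^\alpha|\Om|^\gamma\le Ct^{7/3}|\Om|,
\]
which is a contradiction.

(ii) Since $\e^{\frac{N-2}2}v(\e\,\cdot)\to U_{0,1}$ in $L^p$, we have
$\Phi(u)\ge c\int_{\{r<\e\}}v^{p-1}\ge c\e^{\frac{N-2}2}$. Moreover
$\frac s{N-2}=1-\frac1\alpha\ge\frac47$. Hence $\e^s\le C\Phi(u)^{8/7}$, and
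\eqref{eq:round} gives a contradiction.
\end{proof}

\begin{proposition}\label{prop:round}
There are $t_1,C_1>0$ with the following property. If $t<t_1$ and $g$ has an optimal
$\ell$-partition for some $\ell\ge2$, then $S-Y(M)\le C_1t^{7/3}$.
\end{proposition}

\begin{proof}
Let $\Om_1$ be a set of largest volume in the partition, and put
$\nu:=\sum_{i\ge2}|\Om_i|>0$. By optimality, $\sum\G(\Om_i)=D_\ell\ge D_1=\G(M)$.
Lemma \ref{lem:round}(i) applies to $\Om_2,\dots,\Om_\ell$. Since $Y(M)\ge S/2$ for
small $t$, we get
\begin{equation}\label{eq:loss}
Y(\Om_1)-Y(M)\le C\big(\G(M)-\G(\Om_1)\big)\le Ct^{7/3}\nu .
\end{equation}

We now bound the left hand side from below. Let $u\ge0$ achieve $Y_1:=Y(\Om_1)$,
with $\|u\|_p=1$, and let $z$ solve $L_gz=Y_1u^{p-1}$ on $M$. Then $z-u$ is
$Q$-orthogonal to $u$, so that $Q(z)=Y_1+Q(z-u)$. We also have
$Q(z)=Y_1\int u^{p-1}z\le Y_1\|z\|_p$. It follows that $Y(M)\le Y_1^2/Q(z)$, and
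therefore
\[
Q(z-u)\le\frac{Y_1}{Y(M)}\big(Y_1-Y(M)\big).
\]
The Green function of $L_g$ is bounded below by a positive constant, uniformly for
small $t$. Hence $z\ge c\Phi(u)$ on $M$. Since $u=0$ on a set of volume $\nu$,
\[
Q(z-u)\ge Y(M)\|z-u\|_p^2\ge c\,\Phi(u)^2\nu^{2/p}\ge c\,\Phi(u)^2\nu .
\]
Comparing with \eqref{eq:loss} and dividing by $\nu$, we obtain
$\Phi(u)^2\le Ct^{7/3}$. For small $t$, Lemma \ref{lem:round}(ii) then gives
$S-Y_1\le Ct\cdot t^{4/3}$. We conclude by adding \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main4} (completed)]
We define
\[
\mathcal U:=\big\{g:\ t(g)<t_1\ \text{ and }\ S-Y(\Sp^N,g)>C_1t(g)^{7/3}\big\}.
\]
This set is open, because the Yamabe constant is continuous in the $C^2$ topology.
By Proposition \ref{prop:round}, its elements have no optimal $\ell$-partition with
$\ell\ge2$. By Kuiper's theorem, a locally conformally flat metric on $\Sp^N$ is
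conformally diffeomorphic to $g_0$. Its Yamabe constant is $S$, so it does not
belong to $\mathcal U$.

It remains to find metrics in $\mathcal U$ which converge to $g_0$. We use a
perturbation of the type considered in \cite{AM,Brendle}. Let $h_0$ be the round
metric of $\Sp^{N-1}$, and let $F\not\equiv0$ be a smooth field of trace-free
symmetric endomorphisms of its tangent bundle. For $\chi\in C_c^\infty(1,2)$ with
$|\chi|\le1$ and for small $\tau>0$, we consider on $\R^N$ the metric
\[
G_\tau=dr^2+r^2h_r,\qquad h_r=h_0\big(e^{\tau\chi(r)F}\cdot,\cdot\big).
\]
It is Euclidean outside an annulus. Hence $g_\tau:=4(1+r^2)^{-2}G_\tau$ is a smooth
metric on $\Sp^N$, and $t(g_\tau)\le C\tau$. The volume form of $G_\tau$ is $dx$, and
radial functions have their Euclidean Dirichlet energy. The spheres
$\{r=\text{const}\}$ have shape operator $\frac1rI+\frac\tau2\chi'F$. Therefore
\[
R_{G_\tau}=\frac{R_{h_r}-(N-1)(N-2)}{r^2}-\frac{\tau^2}4(\chi')^2|F|^2 .
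\]
The total scalar curvature is stationary at $h_0$ under trace-free variations. Thus
the integral over $\Sp^{N-1}$ of the numerator is $O(\tau^2\chi^2)$. Testing with
$U=U_{0,1}$, we obtain
\[
Y(\Sp^N,g_\tau)\le S+\tau^2\int_1^2\big(C\chi^2-c(\chi')^2\big)U^2r^{N-1}dr,
\]
where $C,c>0$ depend only on $F$ and $N$. We fix $\chi$ oscillating so fast that the
integral is negative. Since $2<\frac73$, we have $g_\tau\in\mathcal U$ for all small
$\tau>0$.
\end{proof}

\section{Appendix: Existence of maximizers for $D_\ell$}\label{s:app}

We prove here the compactness criterion used above. It is the counterpart for
partitions of the criterion for competitive systems in \cite{CPT}. The differential
inequalities \eqref{eq:ctv} below go back to Conti, Terracini and Verzini
\cite{CTV}. The quantities $Y(u)$ and $\G(u)$ are defined as in Section
\ref{s:high}.

\begin{proposition}\label{prop:app}
Let $N\ge3$ and $\ell\ge1$. Then \eqref{eq:relaxed} holds, and so $(D_\ell)$ is
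nondecreasing. There are $k\le\ell$ continuous functions $u_i\ge0$ such that the
sets $\Om_i=\{u_i>0\}$ are disjoint, $u_i$ achieves $Y(\Om_i)$ and solves
\eqref{eq:yam} in $\Om_i$, and $\sum_{i=1}^k\G(\Om_i)=D_\ell$. If
$D_\ell>D_{\ell-1}$, then $k=\ell$ and these sets form an optimal $\ell$-partition.
\end{proposition}

\begin{proof}
Let $D^*_\ell$ be the supremum of the sum in \eqref{eq:relaxed}. Clearly
$D_\ell\le D_\ell^*$.

\smallskip\noindent\textbf{Step 1: $D^*_\ell$ is attained.} We take a maximizing
sequence and discard the components whose gain tends to $0$. Along a subsequence,
each remaining component, normalized in $L^p$, has a weak limit $u$, and its quotient
has a limit $y<S$. Put $\lambda=\|u\|_p^p$. By the Brezis--Lieb lemma and the almost
sharp Sobolev inequality on $M$, see \cite[Theorem 2.3]{LP},
\[
y\ge Q(u)+S(1-\lambda)^{2/p}.
\]
Hence $u\ne0$. Since $\lambda^{2/p}+(1-\lambda)^{2/p}\ge1$, we also get $Y(u)\le y$.
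The conditions $u_iu_j=0$ pass to the limit. We thus obtain a maximizer with
$k\le\ell$ nonzero components $u_i$, all of positive gain. We normalize them by
$Q(u_i)=\int_Mu_i^p$.

\smallskip\noindent\textbf{Step 2: differential inequalities.} Let
$\hat u_i:=u_i-\sum_{j\ne i}u_j$. We claim that, weakly on $M$,
\begin{equation}\label{eq:ctv}
L_gu_i\le u_i^{p-1},\qquad L_g\hat u_i\ge|\hat u_i|^{p-2}\hat u_i .
\end{equation}
Put $J(u)=\frac12Q(u)-\frac1p\int_M|u|^p$. If $Q(u)$ and $\int|u|^p$ both differ from
their values at $u_i$ by $O(\tau)$, then Taylor's formula gives
\begin{equation}\label{eq:taylor}
Y(u)^{N/2}-Y(u_i)^{N/2}=N\big(J(u)-J(u_i)\big)+O(\tau^2).
\end{equation}
Let $\phi\ge0$ be smooth, let $\tau>0$ be small, and put
$u_i^\tau:=(u_i-\tau\phi)_+$. We may replace $u_i$ by $u_i^\tau$, and so
$Y(u_i^\tau)\ge Y(u_i)$. We also have $Q(u_i^\tau)\le Q(u_i-\tau\phi)$. These two
facts show that $Q(u_i^\tau)=Q(u_i)+O(\tau)$. By \eqref{eq:taylor},
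\[
J(u_i)\le J(u_i^\tau)+O(\tau^2)\le J(u_i-\tau\phi)+O(\tau^2),
\]
which gives the first inequality in \eqref{eq:ctv}.

Next, the negative part of $\hat u_i+\tau\phi$ is $\sum_{j\ne i}u_j^\tau$. Hence
$(\hat u_i+\tau\phi)_+$ and the functions $u_j^\tau$, $j\ne i$, form an admissible
family. Their values of $Q$ add up to $Q(\hat u_i+\tau\phi)$, so that
$Q((\hat u_i+\tau\phi)_+)=Q(u_i)+O(\tau)$. Summing \eqref{eq:taylor} over this
family, we get $J(\hat u_i+\tau\phi)\ge J(\hat u_i)-O(\tau^2)$. This gives the second
inequality.

\smallskip\noindent\textbf{Step 3: continuity.} By the first inequality in
\eqref{eq:ctv} and the Brezis--Kato iteration, each $u_i$ is bounded. Thus
$\Delta_gu_i\ge-C$ and $\Delta_g\hat u_i\le C$. By the weak Harnack inequality, at
every point $\xi$ the averages of $u_i$ over small balls converge to
$\operatorname{ess\,lim\,sup}_\xi u_i$, and those of $\hat u_i$ converge to
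$\operatorname{ess\,lim\,inf}_\xi\hat u_i$.

If the first limit is $0$, then $u_i$ is continuous at $\xi$. If it is positive, then
$\{u_i>0\}$ has density one at $\xi$, and so the averages of $u_j$ tend to $0$ for
$j\ne i$. The two limits then coincide. Since $\hat u_i\le u_i$, the function $u_i$
is again continuous at $\xi$.

Therefore $\Om_i=\{u_i>0\}$ is open and $u_i\in H^1_0(\Om_i)$. By maximality,
$Y(u_i)=Y(\Om_i)$. By \eqref{eq:ctv}, $u_i$ solves \eqref{eq:yam} in $\Om_i$.

\smallskip\noindent\textbf{Step 4: conclusion.} If $k<\ell$, we cut off the functions
$u_i$ near a ball of radius $\delta$, and we place $\ell-k$ disjoint open sets in this
ball. By \eqref{eq:cut}, the total gain decreases by at most $O(\delta^{N-2})$. Hence
$D_\ell=D_\ell^*$ in all cases. Finally, $k<\ell$ implies $D_\ell\le D_{\ell-1}$,
which proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

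\bibitem{AM} A. Ambrosetti and A. Malchiodi, \emph{A multiplicity result for the
Yamabe problem on $S^n$}, J. Funct. Anal. 168 (1999), 529--561.

\bibitem{AH} B. Ammann and E. Humbert, \emph{The second Yamabe invariant}, J. Funct.
Anal. 235 (2006), 377--412.

\bibitem{Aubin} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et
probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. 55
(1976), 269--296.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality},
J. Funct. Anal. 100 (1991), 18--24.

\bibitem{Brendle} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation},
J. Amer. Math. Soc. 21 (2008), 951--979.

\bibitem{BL} H. Brezis and E. H. Lieb, \emph{Sobolev inequalities with remainder
terms}, J. Funct. Anal. 62 (1985), 73--86.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear
elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36
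(1983), 437--477.

\bibitem{CP} M. Clapp and A. Pistoia, \emph{Yamabe systems and optimal partitions on
manifolds with symmetries}, Electron. Res. Arch. 29 (2021).

\bibitem{CPT} M. Clapp, A. Pistoia and H. Tavares, \emph{Yamabe systems, optimal
partitions and nodal solutions to the Yamabe equation}, J. Eur. Math. Soc.;
arXiv:2106.00579.

\bibitem{CTV} M. Conti, S. Terracini and G. Verzini, \emph{An optimal partition
problem related to nonlinear eigenvalues}, J. Funct. Anal. 198 (2003), 160--196.

\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math.
Soc. 17 (1987), 37--91.

\bibitem{LR} Y. Y. Li and T. Ricciardi, \emph{A sharp Sobolev inequality on
Riemannian manifolds}, Commun. Pure Appl. Anal. 2 (2003), 1--31.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the
calculus of variations. The limit case, I and II}, Rev. Mat. Iberoamericana 1 (1985).

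\bibitem{PV} B. Premoselli and J. V\'etois, \emph{Nonexistence of minimizers for the
second conformal eigenvalue near the round sphere in dimensions $3$ to $10$},
preprint (2024).

\end{thebibliography}

\end{document}
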